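\documentclass[a4paper,11pt]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{titlesec}
\setlist{nosep}
\titleformat{\section}{\large\centering\scshape}{}{0em}{}

\newtheoremstyle{own}{\topsep}{\topsep}{\normalfont}{}{\bfseries}{}{\newline}{}
\theoremstyle{own}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\newcommand{\gbs}{{}^{\kappa}\kappa}
\newcommand{\dstar}[1]{\mathfrak d_\kappa^{#1}(\in^*)}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbf V}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{\scshape Separating Localisation Cardinals\\with Partial Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

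\begin{document}

\maketitle

\begin{abstract}
\noindent For $\kappa$ inaccessible, van der Vlugt found $\kappa$ many functions in $\gbs$ whose dominating localisation numbers can be assigned values independently of each other. His proof uses a product of tree forcings. We give a shorter proof with a forcing that consists of partial functions, ordered by extension. One lemma, which reads every new $\kappa$-sequence from small pieces of the generic function, yields the preservation of $\kappa^+$, the upper bounds and the lower bounds. The same argument gives the consistency result for $\kappa^+$ many functions.
\end{abstract}

Bartoszy\'nski \cite{Bar87} described the cofinality of the null ideal in terms of slaloms, and his description still makes sense when $\omega$ is replaced by an inaccessible cardinal $\kappa$. For an increasing cofinal function $h\in\gbs$ whose values are cardinals, let $\Loc_h$ be the set of \textbf{$h$-slaloms}, the functions $\varphi:\kappa\to[\kappa]^{<\kappa}$ with $|\varphi(\alpha)|\leq h(\alpha)$ everywhere. A slalom $\varphi$ \textbf{localises} $f\in\gbs$, written $f\in^*\varphi$, if $f(\alpha)\in\varphi(\alpha)$ for all sufficiently large $\alpha<\kappa$. The associated \textbf{localisation cardinal} is
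\begin{align*}
\dstar h=\min\{|\Phi|\mid \Phi\subseteq\Loc_h\text{ and every }f\in\gbs\text{ is localised by a member of }\Phi\}.
\end{align*}

Unlike its classical counterpart, this cardinal can depend on $h$. Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM} separated the cardinals of $\alpha\mapsto|\alpha|$ and $\alpha\mapsto2^{|\alpha|}$ using Kanamori's generalised Sacks forcing \cite{Kan80}. Van der Vlugt \cite{vdV22} then found functions $g_\eta$, for $\eta<\kappa$, such that the cardinals $\dstar{g_\eta}$ can simultaneously be forced to take prescribed values $\lambda_\eta$. The journal version \cite{vdV24} has $\kappa^+$ many functions, and \cite{vdV23} carries the method over to bounded spaces. These proofs use products of Sacks-like forcings with wide splitting nodes. Related cardinals are studied by means of iterations in \cite{Ros26}.

We reprove the main theorem of \cite{vdV22} without trees. Our forcing fills in a table, and a condition fills in a nonstationary part of at most $\kappa$ many rows. Lower bounds of chains are unions, so there are no splitting levels to track, no pruning, and no special ordering to secure closure. There is also no separate treatment of one factor and of the product. The only recursion is in Lemma~\ref{reading}, after which the upper bound is a counting argument and the lower bound a density argument. Since each $\eta$ is handled on a stationary set of its own, the $\lambda_\eta$ need not be sorted by size either.

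Several ingredients are borrowed. From \cite{vdV22,vdV24} we take the choice of functions that drop on (almost) disjoint stationary sets, and the plan of getting upper bounds from an intermediate model and lower bounds from an unused coordinate. Forcing with partial functions whose domains lie in an ideal is due to Grigorieff \cite{Gri71} and is a relative of Silver forcing. Its uncountable version was studied by Andersen and Groszek \cite{AG09} and by Honz\'ik and Verner \cite{HV16}, who used it as a substitute for tree forcing in lifting arguments. The proof of Lemma~\ref{reading} is a fusion of the kind known for these forcings and for nonstationary supports \cite{FM09,Kap25}. Reading names from pieces of the generic is familiar from the separation of localisation cardinals on $\omega$, which began with \cite{GS93}. What we add is the observation that such a forcing suffices here.

One point in the statement needs care. The theorem in \cite{vdV22} is printed for arbitrary cardinals $\lambda_\eta\geq2^\kappa$. In that form it is false, because $\dstar h$ always has cofinality above $\kappa$ (Lemma~\ref{cofinality}). Its proof uses that $2^\kappa=\lambda_\eta$ holds in a cardinal-preserving intermediate extension, which requires $\lambda_\eta^\kappa=\lambda_\eta$. We make this hypothesis explicit and need no other. Under the singular cardinal hypothesis, and in particular under $\mathsf{GCH}$, it says exactly that $\lambda_\eta\geq2^\kappa$ and $\cf(\lambda_\eta)>\kappa$ \cite[Theorem 5.22]{Jech}, so it removes only impossible values. Where the singular cardinal hypothesis fails, values with $\cf(\lambda)>\kappa$ and $2^\kappa<\lambda<\lambda^\kappa$ are reached by neither proof.

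The first section defines the forcing and proves the reading lemma. The second computes the localisation cardinals. Throughout, $\kappa$ is strongly inaccessible, and stationarity and cardinal exponentiation refer to the ground model $\V$.

\section*{The Forcing}

Fix a nonempty family $\langle S_\eta\mid\eta\in I\rangle$ of stationary subsets of $\kappa$ with pairwise nonstationary intersections. Fix also cardinals $\lambda_\eta>\kappa$ and pairwise disjoint sets $A_\eta$ with $|A_\eta|=\lambda_\eta$. Put
\begin{align*}
A=\bigcup_{\eta\in I}A_\eta,\qquad X_\eta=A_\eta\times S_\eta,\qquad X=\bigcup_{\eta\in I}X_\eta,\qquad b(\gamma)=\beth_{2\cdot\gamma+2}\quad(\gamma<\kappa).
\end{align*}
We picture $(a,\gamma)\in X$ as a cell in \textbf{row} $a$, to be filled with an ordinal below $b(\gamma)$. The set of ways to fill $d\subseteq X$ is $\Pi(d)=\prod_{(a,\gamma)\in d}b(\gamma)$. By inaccessibility, $|d|<\kappa$ implies $|\Pi(d)|<\kappa$.

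\begin{dfn}
A set $d\subseteq X$ is \textbf{thin} if $|d|\leq\kappa$ and $\{\gamma\mid(a,\gamma)\in d\}$ is nonstationary for every $a\in A$. The forcing $\PP$ is the union of the sets $\Pi(d)$ for thin $d$, and $q$ is stronger than $p$ if $q\supseteq p$.
\end{dfn}

Let $G$ be $\PP$-generic over $\V$ and let $x=\bigcup G$.

\begin{lmm}\label{basic}
$\PP$ is ${<}\kappa$-closed and its antichains have size at most $2^\kappa$. The function $x$ has domain $X$, and for each thin $d\in\V$ the restriction $x\res d$ belongs to $G$, hence to $\V$.
\end{lmm}
\begin{proof}
A union of fewer than $\kappa$ thin sets is thin, which gives closure. By the $\Delta$-system lemma, among any $(2^\kappa)^+$ conditions there are $(2^\kappa)^+$ whose domains form a $\Delta$-system. The root can be filled in at most $2^\kappa$ ways, so two of these conditions agree on it, and their union is a condition. Finally, if $d$ is thin, then filling its empty cells with zeros extends any condition to one whose domain includes $d$.
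\end{proof}

In particular $\kappa$ stays inaccessible, and neither $[\kappa]^{<\kappa}$ nor the cardinalities of its members change. We next describe all new $\kappa$-sequences in terms of $x$.

\begin{dfn}
Let $Y\in\V$ and let $f:\kappa\to Y$ be in $\V[G]$. A \textbf{code} for $f$ is a sequence $\langle u_\alpha,H_\alpha\mid\alpha<\kappa\rangle\in\V$ such that for all $\alpha<\kappa$:
\begin{enumerate}[label=(\roman*)]
\item $u_\alpha\subseteq\{(a,\gamma)\in X\mid\gamma\leq\alpha\}$ and $|u_\alpha|\leq\beth_\alpha$,
\item $H_\alpha:\Pi(u_\alpha)\to Y$,
\item $f(\alpha)=H_\alpha(x\res u_\alpha)$.
\end{enumerate}
\end{dfn}

\begin{lmm}\label{reading}
If $Y\in\V$, then every $f:\kappa\to Y$ in $\V[G]$ has a code.
\end{lmm}
\begin{proof}
Take a name $\dot f$ for $f$ that every condition forces to be a function from $\kappa$ to $Y$. Working in $\V$, we extend a given $p_0\in\PP$ to a condition which forces that $\dot f$ has a code. We build a $\subseteq$-increasing chain of conditions $\langle p_\alpha\mid\alpha<\kappa\rangle$, taking unions at limits.

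Given $p_\alpha$, choose $e_\alpha:\kappa\to A$ with $\dom(p_\alpha)\subseteq e_\alpha[\kappa]\times\kappa$, and let
\begin{align*}
u_\alpha=X\cap\{(e_\beta(i),\gamma)\mid\beta,i,\gamma\leq\alpha\}.
\end{align*}
This set satisfies (i). Start with $r=p_\alpha\res(X\setminus u_\alpha)$ and go through the members $s$ of $\Pi(u_\alpha)$ one by one. At the step for $s$, extend $r\cup s$ to a condition $r'$ that decides $\dot f(\alpha)$, call the decided value $H_\alpha(s)$, and replace $r$ by $r'\setminus s$. Take unions at limit steps. There are fewer than $\kappa$ steps, so we end with a condition $r$. Its domain is disjoint from $u_\alpha$, and $r\cup s\Vdash\dot f(\alpha)=H_\alpha(s)$ for every $s\in\Pi(u_\alpha)$. Let $p_{\alpha+1}=p_\alpha\cup r$. As $\dot x\res u_\alpha$ is forced to be in the generic filter,
\begin{align*}
p_{\alpha+1}\res u_\alpha=p_\alpha\res u_\alpha\qquad\text{and}\qquad p_{\alpha+1}\Vdash\dot f(\alpha)=H_\alpha(\dot x\res u_\alpha).\tag{$*$}
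\end{align*}

It remains to see that $q=\bigcup_{\alpha<\kappa}p_\alpha$ is a condition. Clearly $|q|\leq\kappa$. Consider a row $a$ that meets $\dom(q)$, say $a=e_\beta(i)$. For each $\alpha$ choose a club $C_\alpha$ such that $\{a\}\times C_\alpha$ is disjoint from $\dom(p_\alpha)$. The limit ordinals $\gamma>\beta,i$ with $\gamma\in\bigcap_{\alpha<\gamma}C_\alpha$ form a club, and for each of them $(a,\gamma)\notin\bigcup_{\alpha<\gamma}\dom(p_\alpha)=\dom(p_\gamma)$. If such a pair $(a,\gamma)$ lies in $X$ at all, then it lies in $u_\alpha$ for every $\alpha\geq\gamma$, so by $(*)$ it is not filled at a later stage either. Hence row $a$ of $\dom(q)$ is nonstationary.
\end{proof}

\begin{crl}\label{count}
$\PP$ preserves $\kappa^+$, and $\V[G]$ contains at most $|X|^\kappa$ functions from $\kappa$ to $[\kappa]^{<\kappa}$.
\end{crl}
\begin{proof}
The range of a coded function is contained in the union of the ranges of the $H_\alpha$, a set of size at most $\kappa$ in $\V$. So no function on $\kappa$ is cofinal in $(\kappa^+)^\V$. For $Y=[\kappa]^{<\kappa}$, there are in $\V$ at most $|X|^\kappa$ sequences $\langle u_\alpha\rangle$ as in (i), and for each of them at most $\kappa^\kappa\leq|X|^\kappa$ sequences $\langle H_\alpha\rangle$ as in (ii). By (iii), different functions have different codes.
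\end{proof}

\section*{Slaloms}

For $\eta\in I$ we lower $b$ by one exponential on $S_\eta$:
\begin{align*}
g_\eta(\alpha)=\begin{cases}
\beth_{2\cdot\alpha+1}&\text{if }\alpha\in S_\eta,\\
b(\alpha)&\text{if }\alpha\notin S_\eta.
\end{cases}
\end{align*}
This is a strictly increasing cofinal cardinal function that depends only on $S_\eta$. Since $g_\eta(\alpha)=2^\mu$ for some $\mu\geq\beth_\alpha$, we have $g_\eta(\alpha)^{\beth_\alpha}=g_\eta(\alpha)$. A $g_\eta$-slalom is therefore wide enough to try out all fillings of the cells outside $A\times S_\eta$ that a code consults. On the other hand, it is too narrow to guess a single cell in $A\times S_\eta$. The next two lemmas make this precise.

\begin{lmm}\label{upper}
In $\V[G]$ there is a family of at most $\lambda_\eta^\kappa$ many $g_\eta$-slaloms such that every $f\in\gbs$ is localised by one of them.
\end{lmm}
\begin{proof}
Restriction to $X_\eta$ and to $X\setminus X_\eta$ splits $\PP$ into a product. Thus $\V[x\res X_\eta]$ is a generic extension by our forcing for the index set $\{\eta\}$. By Corollary~\ref{count} it contains at most $\lambda_\eta^\kappa$ many $g_\eta$-slaloms. We show that these suffice.

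Let $f\in\gbs\cap\V[G]$ have the code $\langle u_\alpha,H_\alpha\mid\alpha<\kappa\rangle$, and let $w=(A\times S_\eta)\cap\bigcup_{\alpha<\kappa}u_\alpha$. The set $w\setminus X_\eta$ is thin, as it has size at most $\kappa$ and each of its nonempty rows is contained in $S_\eta\cap S_\zeta$ for some $\zeta\neq\eta$. Hence $x\res w\in\V[x\res X_\eta]$ by Lemma~\ref{basic}, and in that model we can define
\begin{align*}
\varphi(\alpha)=\{H_\alpha(s)\mid s\in\Pi(u_\alpha)\text{ agrees with }x\text{ on }u_\alpha\cap w\}.
\end{align*}
Taking $s=x\res u_\alpha$ shows that $f(\alpha)\in\varphi(\alpha)$ for all $\alpha$. If $(a,\gamma)\in u_\alpha\setminus w$, then $\gamma\notin S_\eta$ and $\gamma\leq\alpha$, so $b(\gamma)=g_\eta(\gamma)\leq g_\eta(\alpha)$. Therefore $|\varphi(\alpha)|\leq|\Pi(u_\alpha\setminus w)|\leq g_\eta(\alpha)^{\beth_\alpha}=g_\eta(\alpha)$.
\end{proof}

\begin{lmm}\label{lower}
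In $\V[G]$, if $\Phi\subseteq\Loc_{g_\eta}$ and $|\Phi|<|\lambda_\eta|$, then some $f\in\gbs$ is localised by no member of $\Phi$.
\end{lmm}
\begin{proof}
Choose a code for each member of $\Phi$, with $Y=[\kappa]^{<\kappa}$. The sets $u_\alpha$ of one code meet at most $\kappa$ rows in total. Since $\kappa^+$ is preserved we have $|\Phi|\cdot\kappa<|\lambda_\eta|$, so some row $a\in A_\eta$ is met by none of the chosen codes. Let $f(\alpha)=x(a,\alpha)$ for $\alpha\in S_\eta$, and $f(\alpha)=0$ elsewhere.

Fix $\varphi\in\Phi$ and its code $\langle u_\alpha,H_\alpha\mid\alpha<\kappa\rangle$. We may assume that all values of $H_\alpha$ have size at most $g_\eta(\alpha)$, since replacing the larger ones by $\varnothing$ leaves a code for $\varphi$. Now work in $\V$, and let $p\in\PP$ and $\xi<\kappa$. As $S_\eta$ is stationary and $\dom(p)$ is thin, there is $\alpha\in S_\eta$ above $\xi$ with $(a,\alpha)\notin\dom(p)$. Choose $s\in\Pi(u_\alpha)$ extending $p\res u_\alpha$. As $g_\eta(\alpha)<b(\alpha)$, there is $v\in b(\alpha)\setminus H_\alpha(s)$. The cell $(a,\alpha)$ is not in $u_\alpha$, so
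\begin{align*}
q=p\cup s\cup\{((a,\alpha),v)\}
\end{align*}
is a condition. By density, $G$ contains a condition of this form for every $\xi$. For the corresponding $\alpha>\xi$ we get $f(\alpha)=v\notin H_\alpha(s)=\varphi(\alpha)$. Hence $\varphi$ does not localise $f$.
\end{proof}

The following standard diagonalisation is not needed for the construction. It only explains why the values $\lambda_\eta$ cannot be completely arbitrary.

\begin{lmm}\label{cofinality}
$\cf(\dstar h)>\kappa$ for every increasing cofinal cardinal function $h\in\gbs$.
\end{lmm}
\begin{proof}
Fix a bijection $\pi:{}^{<\kappa}\kappa\to\kappa$. For $\varphi\in\Loc_h$ and $i<\kappa$, define $\varphi^i\in\Loc_h$ by $\varphi^i(\alpha)=\{t(i)\mid\pi(t)\in\varphi(\alpha),\ i\in\dom(t)\}$. Suppose that $\Phi_i\subseteq\Loc_h$ and $|\Phi_i|<\dstar h$ for each $i<\kappa$. Choose $f_i$ localised by no $\varphi^i$ with $\varphi\in\Phi_i$, and let $f(\alpha)=\pi(\langle f_i(\alpha)\mid i<\alpha\rangle)$. Since $f\in^*\varphi$ implies $f_i\in^*\varphi^i$ for all $i$, no member of $\bigcup_{i<\kappa}\Phi_i$ localises $f$.
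\end{proof}

The two bounds now combine into van der Vlugt's theorem.

\begin{thm}\label{main}
There are increasing cofinal cardinal functions $g_\eta\in\gbs$, for $\eta<\kappa$, with the following property. For every sequence $\langle\lambda_\eta\mid\eta<\kappa\rangle$ of infinite cardinals with $\lambda_\eta^\kappa=\lambda_\eta$, some ${<}\kappa$-closed forcing forces
\begin{align*}
\dstar{g_\eta}=|\lambda_\eta|\quad\text{for all }\eta<\kappa.
\end{align*}
This forcing preserves all cardinals up to $\kappa^+$ inclusive and all cardinals above $2^\kappa$. If $2^\kappa=\kappa^+$, then it preserves all cardinals and cofinalities.
\end{thm}
\begin{proof}
By Solovay's theorem \cite[Theorem 8.10]{Jech}, $\kappa$ splits into disjoint stationary sets $S_\eta$, $\eta<\kappa$. These determine the functions $g_\eta$. Given the cardinals $\lambda_\eta=\lambda_\eta^\kappa>\kappa$, force with $\PP$. Lemmas~\ref{upper} and~\ref{lower} give $\dstar{g_\eta}=|\lambda_\eta|$. Lemma~\ref{basic} shows that cardinals and cofinalities ${\leq}\,\kappa$ and ${>}\,2^\kappa$ are preserved, and Corollary~\ref{count} takes care of $\kappa^+$.
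\end{proof}

Thus $|\lambda_\eta|=\lambda_\eta$, except possibly when $\lambda_\eta=2^\kappa>\kappa^+$; the proof in \cite{vdV22} collapses that cardinal in its first step. The formulation given there, with an increasing sequence $\langle\lambda_\xi\mid\xi<\gamma\rangle$ and a map $\sigma:\kappa\to\gamma$, is obtained by applying Theorem~\ref{main} to $\langle\lambda_{\sigma(\eta)}\mid\eta<\kappa\rangle$. We finish with the resulting consistency statement, whose restriction on the values is optimal by Lemma~\ref{cofinality}.

\begin{crl}
Assume $\mathsf{GCH}$. There are $\kappa$ many functions $g_\eta$ such that, for any cardinals $\lambda_\eta$ of cofinality above $\kappa$, some cofinality-preserving extension keeps $\kappa$ inaccessible and satisfies $\dstar{g_\eta}=\lambda_\eta$ for all $\eta$. If $\diamondsuit_\kappa$ holds as well, for instance if $\V=\mathbf L$, then there are $\kappa^+$ many such functions.
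\end{crl}
\begin{proof}
Under $\mathsf{GCH}$ we have $2^\kappa=\kappa^+$ and $\lambda_\eta^\kappa=\lambda_\eta$, so Theorem~\ref{main} applies. If $\langle D_\alpha\mid\alpha<\kappa\rangle$ is a $\diamondsuit_\kappa$-sequence, then the sets $\{\alpha\mid Z\cap\alpha=D_\alpha\}$, for $Z\subseteq\kappa$, are stationary and have pairwise bounded intersections. Use these $\kappa^+$ sets as the $S_\eta$ in the proof of the theorem.
\end{proof}

{\footnotesize
\begin{thebibliography}{BBFM18}

\bibitem[AG09]{AG09}
Brooke M. Andersen and Marcia J. Groszek.
\newblock Grigorieff forcing on uncountable cardinals does not add a generic of minimal degree.
\newblock {\em Notre Dame Journal of Formal Logic}, 50(2):195--200, 2009.

\bibitem[Bar87]{Bar87}
Tomek Bartoszy\'nski.
\newblock Combinatorial aspects of measure and category.
\newblock {\em Fundamenta Mathematicae}, 127(3):225--239, 1987.

\bibitem[BBFM18]{BBFM}
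J\"org Brendle, Andrew Brooke-Taylor, Sy-David Friedman, and Diana Carolina Montoya.
\newblock Cicho\'n's diagram for uncountable cardinals.
\newblock {\em Israel Journal of Mathematics}, 225(2):959--1010, 2018.

\bibitem[FM09]{FM09}
Sy-David Friedman and Menachem Magidor.
\newblock The number of normal measures.
\newblock {\em The Journal of Symbolic Logic}, 74(3):1069--1080, 2009.

\bibitem[Gri71]{Gri71}
Serge Grigorieff.
\newblock Combinatorics on ideals and forcing.
\newblock {\em Annals of Mathematical Logic}, 3(4):363--394, 1971.

\bibitem[GS93]{GS93}
Martin Goldstern and Saharon Shelah.
\newblock Many simple cardinal invariants.
\newblock {\em Archive for Mathematical Logic}, 32(3):203--221, 1993.

\bibitem[HV16]{HV16}
Radek Honz\'ik and Jonathan Verner.
\newblock A lifting argument for the generalized Grigorieff forcing.
\newblock {\em Notre Dame Journal of Formal Logic}, 57(2), 2016.

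\bibitem[Jec03]{Jech}
Thomas Jech.
\newblock {\em Set Theory}, third millennium edition.
\newblock Springer, 2003.

\bibitem[Kan80]{Kan80}
Akihiro Kanamori.
\newblock Perfect-set forcing for uncountable cardinals.
\newblock {\em Annals of Mathematical Logic}, 19(1--2):97--114, 1980.

\bibitem[Kap25]{Kap25}
Eyal Kaplan.
\newblock The number of normal measures, revisited.
\newblock arXiv:2507.20466, 2025.

\bibitem[Ros26]{Ros26}
Andrzej Ros{\l}anowski.
\newblock A case for clubs.
\newblock arXiv:2607.23923, 2026.

\bibitem[vdV22]{vdV22}
Tristan van der Vlugt.
\newblock Separating many localisation cardinals on the generalised Baire space.
\newblock arXiv:2203.03256, March 2022.

\bibitem[vdV23]{vdV23}
Tristan van der Vlugt.
\newblock Cardinal characteristics on bounded generalised Baire spaces.
\newblock arXiv:2307.14118, 2023.

\bibitem[vdV24]{vdV24}
Tristan van der Vlugt.
\newblock Separating many localisation cardinals on the generalised Baire space.
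\newblock {\em The Journal of Symbolic Logic}, 89(3), 2024.

\end{thebibliography}
}

\end{document}
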